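\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Iso}{Iso}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{How Many Eigenvalues of an Invariant\\ Gaussian Tensor are Real?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breiding expressed the expected number $E(n,p)$ of real eigenvalues of a Gaussian symmetric tensor as a double sum of determinants and hypergeometric functions. We show that $E(n,p)$ has an elementary algebraic generating function. From it we derive the bounds $\sqrt{nD}\le E(n,p)<\sqrt{8nD/\pi}$, where $D$ is the number of complex eigenvalues. They hold in every format and both constants are optimal. We extend the formula to all orthogonally invariant Gaussian tensors, symmetric or not, and we prove that among them the traceless symmetric tensor has the most real eigenvalues on average. The main tool is a closed formula for the expected absolute determinant of a Gaussian matrix whose law is invariant under orthogonal conjugation.
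\end{abstract}

\section{Introduction}

Edelman, Kostlan and Shub \cite{EKS} found that the expected number of real eigenvalues of an $n\times n$ Gaussian matrix has an algebraic generating function in $n$. Breiding \cite{B17} proved the same for tensors with independent Gaussian entries. For \emph{symmetric} tensors he answered a question of Draisma and Horobe\c{t} \cite{DH} with an exact formula \cite{B19}, which is much more involved. In this article we show that one algebraic function covers these three cases and every other orthogonally invariant Gaussian distribution. It is simple enough to yield sharp inequalities.

Let $p\ge2$. For $A=(A_{i_1\ldots i_p})\in(\R^n)^{\otimes p}$ and $x\in\R^n$ put
\[
Ax^{p-1}:=\Big(\sum_{i_2,\ldots,i_p}A_{j i_2\ldots i_p}\,x_{i_2}\cdots x_{i_p}\Big)_{1\le j\le n}.
\]

\begin{dfn}
The \emph{number of real eigenvalues} $\#_\R(A)$ is the number of pairs $\pm x$ of real unit vectors with $Ax^{p-1}\in\R x$. A \emph{Gaussian symmetric tensor} is a random element of the space $S^p(\R^n)$ of symmetric tensors with density proportional to $\exp(-\frac12\sum A_{i_1\ldots i_p}^2)$, the sum being over all $n^p$ entries. We write $E(n,p)$ for $\E\#_\R(A)$ when $A$ is Gaussian symmetric, and $E_{\text{non-sym}}(n,p)$ when $A$ has independent standard Gaussian entries.
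\end{dfn}

Over the complex numbers the generic count is $D(n,p):=\sum_{i=0}^{n-1}(p-1)^i$, by Cartwright and Sturmfels \cite{CS}.

The formula for $E(n,p)$ in \cite{B19} depends on the parity of $n$. It is a sum of $\lfloor n/2\rfloor^2$ terms, each involving a hypergeometric function and a determinant of size $\lfloor n/2\rfloor-1$. It implies that
\[
L_n:=\lim_{p\to\infty}\frac{E(n,p)}{\sqrt{D(n,p)}}
\]
exists, and \cite{B19} leaves open how to simplify $L_n$ and how to find its leading order.

A second line of work views eigenvectors as zeros of a vector field on the sphere. Following an idea of Fyodorov \cite{F04}, Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC} write $E(n,p)$ as an integral against the eigenvalue density of the Gaussian Orthogonal Ensemble. They obtain $E(n,p)\sim\sqrt{8nD(n,p)/\pi}$ for fixed $p\ge3$ and $n\to\infty$. Subag and Zeitouni \cite{SZ} show that in this limit the count concentrates at its mean if $p\ge32$. For a class of non-gradient fields, Fyodorov \cite{F16} gives an integral against the density of real eigenvalues of the elliptic ensemble and analyzes it for large $n$.

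Our first result is the following formula, in which $F$ is Gauss' hypergeometric function. It is proved in Section \ref{sec:formula}.

\begin{thm}[A closed formula for $E(n,p)$]\label{thm:sym}
For all $p\ge2$ we have
\[
\sum_{n\ge1}E(n,p)\,z^{n-1}=\frac1{1-z^2}\left(1+z\,\sqrt{\frac{3p-2-(p+2)\,z\sqrt{p-1}}{(1-z\sqrt{p-1})^3}}\;\right).
\]
Equivalently, with $E(0,p):=0$ and $E(1,p)=1$, we have for all $n\ge2$
\begin{equation}\label{eq:rec}
E(n,p)=E(n-2,p)+\sqrt{3p-2}\;(p-1)^{\frac{n-2}2}\,F\big(2-n,-\tfrac12,1,\tfrac{2p-4}{3p-2}\big).
\end{equation}
\end{thm}

For $p=3$ and $n=3,\ldots,7$ this gives $5.28$, $9.40$, $15.75$, $25.44$ and $40.08$, in agreement with \cite{B19}. We use \eqref{eq:rec} to define $E(n,p)$ for all real $p\ge2$. The next theorem answers both questions about $L_n$, and it compares the real and the complex count in every format.

\begin{thm}[The square root law with optimal constants]\label{thm:bounds}
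Let $n\ge2$.
\begin{enumerate}
\item The ratio $E(n,p)/\sqrt{D(n,p)}$ is strictly increasing in $p\ge2$, and
\[
\sqrt n\;\le\;\frac{E(n,p)}{\sqrt{D(n,p)}}\;<\;L_n=\sqrt3\,F\big(2-n,-\tfrac12,1,\tfrac23\big)\;<\;\sqrt{\frac{8n}\pi},
\]
with equality on the left for $p=2$.
\item For $p\ge3$ we have, with an absolute implied constant,
\[
\frac{E(n,p)^2}{D(n,p)}=\frac8\pi\Big(n-\frac{p-1}{p-2}\Big)+O\Big(\frac1n\Big).
\]
In particular, $L_n^2=\frac8\pi(n-1)+O(1/n)$.
\end{enumerate}
\end{thm}

The two distributions above belong to a continuous family of invariant ones. Let $\bar A$ be the symmetrization of $A$ in the last $p-1$ indices, so that $\bar Ax^{p-1}=Ax^{p-1}$.

\begin{dfn}
Let $n\ge3$. A random $A\in(\R^n)^{\otimes p}$ is an \emph{invariant Gaussian tensor} if its entries are jointly Gaussian (possibly degenerate), its law is invariant under the diagonal action of $O(n)$, and $\E\bar A_{1n\ldots n}^2>0$. Its \emph{parameters} are
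\[
a:=(p-1)^2\,\frac{\E\bar A_{12n\ldots n}^2}{\E\bar A_{1n\ldots n}^2},\qquad
b:=(p-1)^2\,\frac{\E\bar A_{12n\ldots n}\bar A_{21n\ldots n}}{\E\bar A_{1n\ldots n}^2}.
\]
\end{dfn}

The condition $\E\bar A_{1n\ldots n}^2>0$ only excludes the case in which almost surely every vector is an eigenvector. For real $a,b,k$ with $a>0$ and $a+2b+k>0$ define the power series
\begin{equation}\label{eq:G}
G_{a,b,k}(z):=\frac1{1-kz^2}\left(1+\frac z{1-z\sqrt a}\,\sqrt{a+k+2\,\frac{b-kz\sqrt a}{1-bz/\sqrt a}}\;\right).
\end{equation}
We write $[z^N]$ for the coefficient of $z^N$.

\begin{thm}[All invariant Gaussian tensors]\label{thm:inv}
Let $A\in(\R^n)^{\otimes p}$ be an invariant Gaussian tensor with parameters $(a,b)\ne(0,0),(1,-1)$. Then $a>0$, $a+2b+1>0$, and
\[
\E\#_\R(A)=[z^{n-1}]\,G_{a,b,1}(z).
\]
For $(a,b)=(0,0)$ the expectation is $1$. For $(a,b)=(1,-1)$ it is $1$ if $n$ is odd and $0$ if $n$ is even.
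\end{thm}

The Gaussian symmetric tensor has parameters $(p-1,p-1)$. For $(p-1,0)$ we recover the generating functions of \cite{EKS,B17}. The case $a=1$ is that of elliptic matrices, whose real eigenvalues were counted by Forrester and Nagao \cite{FN}. It is observed in \cite{B19} that symmetry increases the number of real eigenvalues when $p$ is fixed and $n$ is large. In fact this holds in every format.

\begin{cor}\label{cor:compare}
For all $n,p\ge2$ we have $E(n,p)>E_{\textnormal{non-sym}}(n,p)$.
\end{cor}

We can also identify the distributions with the most real eigenvalues. The real unit eigenvectors of $A$ are the zeros of the tangent vector field
\[
V_A(x):=Ax^{p-1}-\langle Ax^{p-1},x\rangle\,x,\qquad x\in S^{n-1}.
\]

\begin{thm}[The extremal distribution]\label{thm:max}
Let $n\ge3$ and $p\ge2$. Every invariant Gaussian tensor $A\in(\R^n)^{\otimes p}$ satisfies
\[
\E\#_\R(A)\le E\Big(n,\frac{p(p+n-2)+2}{n+1}\Big).
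\]
Equality holds if and only if $V_A$ is almost surely the gradient of a spherical harmonic of degree $p$. In particular, it holds for the traceless part of a Gaussian symmetric tensor.
\end{thm}

Invariance is needed here, because Kozhasov \cite{Koz} constructs tensors with $D(n,p)$ real eigenvalues. For systems of independent invariant polynomials, harmonics are extremal by Kostlan's formula \cite{Kostlan}, which has one parameter per equation. In our setting two parameters compete, and for $p\geq 3$ harmonics do not maximize $a$.

\subsection{Random matrix theory}

Let $a\ge|b|$ and $a+b+Nc\ge0$. We write $M\sim\Iso_N(a,b,c)$ if $M$ is a centered Gaussian $N\times N$ matrix with
\begin{equation}\label{eq:cov}
\E M_{ij}M_{rs}=a\,\delta_{ir}\delta_{js}+b\,\delta_{is}\delta_{jr}+c\,\delta_{ij}\delta_{rs}.
\end{equation}
This covariance has the eigenvalues $a+b$, $a-b$ and $a+b+Nc$ on traceless symmetric, skew-symmetric and scalar matrices, respectively. By the first fundamental theorem for $O(N)$, every centered Gaussian matrix whose law is invariant under orthogonal conjugation is of this form. All results above rest on the next theorem.

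\begin{thm}[The expected absolute determinant of an invariant Gaussian matrix]\label{thm:det}
Let $M\sim\Iso_N(a,b,c)$ with $a>0$ and $a+b+c>0$. Then
\[
\E|\det M|=\frac{2^{N/2}\,\Gamma(\frac{N+1}2)}{\sqrt\pi}\;[z^N]\,G_{a,b,c-b}(z).
\]
\end{thm}

\begin{rem}
The parameter $c$ may be negative. For $a=b$ these are the matrices of Cheng and Schwartzman \cite{ChS}, for which Kuriki, Matsubara and Iso \cite{KMI} recently reduced the densities of critical values to one-dimensional integrals. Our proof uses neither eigenvalue densities nor Pfaffian identities. We differentiate with respect to the covariance, as in Price's theorem \cite{Price}, in a direction that leaves $\E\det M$ unchanged. The derivative of $\E|\det M|$ turns out to be the expectation of a polynomial.
\end{rem}

\subsection{Organization of the article}

Section \ref{sec:prelim} collects properties of the series \eqref{eq:G}. Assuming Theorem \ref{thm:det}, we prove Theorems \ref{thm:sym} and \ref{thm:inv} and Corollary \ref{cor:compare} in Section \ref{sec:formula}, Theorem \ref{thm:bounds} in Section \ref{sec:bounds}, and Theorem \ref{thm:max} in Section \ref{sec:max}. Section \ref{sec:integrals} evaluates three Gaussian integrals, from which Theorem \ref{thm:det} is deduced in Section \ref{sec:det}.

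\section{Preliminaries}\label{sec:prelim}

Throughout, $N:=n-1$. Given $a,b,k$ as in \eqref{eq:G} we put
\[
c:=b+k,\qquad \alpha:=a+b+c,\qquad \tau:=\frac ba,\qquad \kappa:=\frac{b+(2+\tau)k}{\alpha},\qquad w:=z\sqrt a.
\]
The expression under the root in \eqref{eq:G} is
\begin{equation}\label{eq:Psi}
\Psi:=a+k+2\,\frac{b-kw}{1-\tau w}=\alpha\,\frac{1-\kappa w}{1-\tau w}.
\end{equation}
For $k=1$ we abbreviate $e_N(a,b):=[z^N]G_{a,b,1}$ and $s_m(a,b):=[w^m]\,\sqrt\Psi/(1-w)$. Then
\begin{equation}\label{eq:esum}
e_N(a,b)=\frac{1+(-1)^N}2+\sum_{\substack{0\le m\le N-1\\ m\equiv N-1\bmod2}}a^{m/2}\,s_m(a,b).
\end{equation}
We also use the constants
\[
\nu_N:=\frac{\mathrm{vol}(S^N)}{2(2\pi)^{N/2}}=\frac{\sqrt\pi}{2^{N/2}\,\Gamma(\frac{N+1}2)}.
\]
The functional equation and the duplication formula of the Gamma function give
\begin{equation}\label{eq:nu}
(N-1)\nu_N=\nu_{N-2}\quad(N\geq 2),\qquad \nu_N\nu_{N-1}=\frac{\sqrt{\pi/2}}{(N-1)!}\quad(N\geq 1).
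\end{equation}

\subsection{Special functions}

The only hypergeometric functions we need are the polynomials
\[
f_m(y):=F\big(-m,-\tfrac12,1,y\big)=\sum_{j=0}^m\binom mj\binom{1/2}j\,y^j .
\]
Expanding $\sqrt{1+yw/(1-w)}$ by the binomial series shows that
\begin{equation}\label{eq:fgen}
\sum_{m\ge0}f_m(y)\,w^m=\frac1{1-w}\sqrt{\frac{1-(1-y)w}{1-w}},\qquad\text{so}\qquad s_m(d,d)=\sqrt{3d+1}\;f_m\Big(\frac{2d-2}{3d+1}\Big).
\end{equation}
We further put
\[
\gamma_i:=[w^i](1-w)^{-3/2}=\binom{i+1/2}i=\frac{2\,\Gamma(i+\frac32)}{\sqrt\pi\,\Gamma(i+1)}.
\]

\begin{lemma}\label{lem:beta}
Let $U$ have the $\mathrm{Beta}(\frac12,\frac32)$ distribution. For $\tau,\kappa\in\R$ put $T:=\tau+(\kappa-\tau)U$. Then
\[
[w^m]\,\frac1{1-w}\sqrt{\frac{1-\kappa w}{1-\tau w}}=1+\frac{\tau-\kappa}2\,\E\sum_{j=0}^{m-1}T^j .
\]
\end{lemma}

\begin{proof}
The moments of $U$ are $\E U^j=2(-1)^j\binom{1/2}{j+1}$, so $\sqrt{1+x}=1+\frac12\E\frac x{1+xU}$ for small $x$. With $x=\frac{(\tau-\kappa)w}{1-\tau w}$ this becomes
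\[
\sqrt{\frac{1-\kappa w}{1-\tau w}}=1+\frac{\tau-\kappa}2\,\E\frac w{1-Tw}.
\]
Division by $1-w$ takes partial sums of the coefficients.
\end{proof}

\begin{lemma}\label{lem:f}
For $0\le y\le\frac23$ and $m\ge0$ we have
\[
\textup{(1)}\ \ 1\le f_m(y)\le1+\tfrac12my,\qquad
\textup{(2)}\ \ f_m(y)^2\le\tfrac4\pi(1+my),\qquad
\textup{(3)}\ \ f_m(y)^2\ge1+\min(m,4)\,y.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:beta} gives $f_m(y)=1+\frac y2\sum_{j<m}\E(1-yU)^j$. This proves (1) and shows that $f_m(y)$ is nondecreasing in $m$.

For (2) let $J$ be binomial with parameters $m$ and $y$. Then $\E\binom Jj=\binom mjy^j$, and Vandermonde's identity gives $f_m(y)=\E\gamma_J$. Since $\Gamma$ is log-convex, $\gamma_i^2\le\frac4\pi(i+1)$. Hence $f_m(y)^2\le\E\gamma_J^2\le\frac4\pi(1+my)$.

For (3) we may assume $m\le4$, so that $x:=my\le3$. From $\E(1-yU)^j\ge1-jy\E U=1-jy/4$ we get
\[
f_m(y)\ge1+\frac x2-\frac{m(m-1)y^2}{16}\ge1+\frac x2-\frac{3x^2}{64}\ge1+\frac x2-\frac{x^2}{2(1+\sqrt{1+x})^2}=\sqrt{1+x},
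\]
where we used $2(1+\sqrt{1+x})^2\le18<\frac{64}3$.
\end{proof}

\subsection{Derivatives of the generating function}

Derivatives in $a$ and $b$ are always taken with $k$ and $z$ fixed. Put
\begin{equation}\label{eq:Pi}
\Pi(w)=\sum_{m\ge0}\Pi_mw^m:=(1-w)^{-1}(1-\tau w)^{-3/2}(1-\kappa w)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:der}
The series $G=G_{a,b,k}$ satisfies
\[
\partial_bG=\frac z{\sqrt\alpha}\,\Pi(w),\qquad \partial_aG=\frac{1-\tau^2w}{2(1-w)}\,\partial_bG.
\]
If $a>0$, $0\le b\le a$ and $N\ge1$, then $0<2\,\partial_ae_N\le N\,\partial_be_N$.
\end{lemma}

\begin{proof}
We have $\partial_aw=\frac w{2a}$ and $\partial_a(\tau w)=-\frac{\tau w}{2a}$. Hence \eqref{eq:Psi} gives
\[
\partial_b\Psi=\frac{2(1-kz^2)}{(1-\tau w)^2},\qquad
\partial_a\Psi=1-\frac{\tau^2w+\frac kaw(1-2\tau w)}{(1-\tau w)^2}.
\]
The first equation yields the formula for $\partial_bG$. The second yields
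\[
\partial_a\frac{\sqrt\Psi}{1-w}=\frac{(1-w)\,\partial_a\Psi+w\Psi/a}{2\sqrt\Psi\,(1-w)^2}=\frac{(1-kz^2)(1-\tau^2w)}{2\sqrt\Psi\,(1-w)^2(1-\tau w)^2},
\]
which is the formula for $\partial_aG$. For $k=1$ and $m=N-1$ we obtain
\[
\partial_be_N=\frac{a^{m/2}}{\sqrt\alpha}\,\Pi_m,\qquad
2\,\partial_ae_N=\frac{a^{m/2}}{\sqrt\alpha}\Big(\Pi_m+(1-\tau^2)\sum_{j<m}\Pi_j\Big).
\]
If $0\le b\le a$, then $0\le\tau\le1$ and $\kappa>0$. So $1=\Pi_0\le\Pi_1\le\cdots$, and the last claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm:sym} and \ref{thm:inv}}\label{sec:formula}

We use the Kac--Rice formula \cite[Theorem 6.2 and Proposition 6.5]{AW}: if $Z$ is a smooth Gaussian field from an open subset of $\R^N$ to $\R^N$ and each $Z(x)$ has a density $\varrho_x$, then the expected number of zeros of $Z$ in a Borel set $B$ is
\[
\int_B\E\big(|\det Z'(x)|\;\big|\;Z(x)=0\big)\,\varrho_x(0)\,\dd x .
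\]

Let $n\ge2$, let $A$ be Gaussian with an $O(n)$-invariant law, and scale $A$ so that $\E\bar A_{1n\ldots n}^2=1$. The law of $V:=V_A$ is $O(n)$-invariant too. At the point $x_0=(0,\ldots,0,1)$, the field $V$ and its covariant derivative $M:=\nabla V(x_0)$ have the entries
\begin{equation}\label{eq:VM}
V_i=\bar A_{in\ldots n},\qquad M_{ij}=(p-1)\bar A_{ijn\ldots n}-\delta_{ij}\bar A_{n\ldots n},\qquad 1\le i,j\le N.
\end{equation}
The stabilizer of $x_0$ acts by $(V(x_0),M)\mapsto(OV(x_0),OMO^T)$ for $O\in O(N)$. Hence $V(x_0)$ is a standard Gaussian vector. The same holds at every point, so $\E V=0$ and $\E M=0$. Taking $O=-I$ shows that $V(x_0)$ and $M$ are uncorrelated, hence independent. The Kac--Rice formula, applied in charts, now gives
\begin{equation}\label{eq:KR}
\E\#_\R(A)=\nu_N\,\E|\det M|,\qquad\text{where } M\sim\Iso_N(a,b,c)\text{ for some }a,b,c.
\end{equation}

\subsection{Proof of Theorem \ref{thm:inv}}

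Let $N\ge2$. By \eqref{eq:VM}, $a$ and $b$ are the parameters of $A$. Bochner's formula on $S^N$ states that
\[
\int_{S^N}\big((\dv V)^2-\tr((\nabla V)^2)\big)=(N-1)\int_{S^N}|V|^2 .
\]
By \eqref{eq:cov} we have $\E\big((\tr M)^2-\tr M^2\big)=N(N-1)(c-b)$, while $\E|V(x_0)|^2=N$. Taking expectations therefore gives $c-b=1$. If $a>0$ and $\alpha=a+2b+1>0$, the claim follows from \eqref{eq:KR} and Theorem \ref{thm:det}.

If $a=0$, then $b=0$ and $M=gI$ with $g$ standard Gaussian, and $\nu_N\E|g|^N=1$. Finally, $\alpha$ is a proper convex combination of the nonnegative numbers $a+b$ and $a+b+Nc$. So $\alpha\geq 0$, and $\alpha=0$ forces $c=0$ and $(a,b)=(1,-1)$. Then $M$ is skew-symmetric. Its determinant vanishes for odd $N$. For even $N$ it is a squared Pfaffian with mean $(N-1)!!=1/\nu_N$. \qed

\subsection{Proof of Theorem \ref{thm:sym} and Corollary \ref{cor:compare}}

The case $n=1$ is trivial, so let $n\ge2$. The entries of a Gaussian symmetric tensor are independent up to symmetry, and an entry that occurs $\ell$ times has variance $1/\ell$. After scaling by $\sqrt p$, equation \eqref{eq:VM} gives $M\sim\Iso_N(p-1,p-1,p)$. For a tensor with independent standard entries it gives $M\sim\Iso_N(p-1,0,1)$. By \eqref{eq:KR} and Theorem \ref{thm:det},
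\[
E(n,p)=e_N(p-1,p-1),\qquad E_{\text{non-sym}}(n,p)=e_N(p-1,0).
\]
For $a=b=p-1$ and $k=1$ we have $\tau=1$, $\alpha=3p-2$ and $\alpha\kappa=p+2$. So Theorem \ref{thm:sym} follows from \eqref{eq:Psi}, \eqref{eq:esum} and \eqref{eq:fgen}. The corollary holds because $\partial_be_N>0$ for $0\le b\le a$, by Lemma \ref{lem:der}. \qed

\section{Proof of Theorem \ref{thm:bounds}}\label{sec:bounds}

Put $q:=1/(p-1)\in(0,1]$, $r:=\sqrt q$ and $h_N:=r^NE(N+1,p)$. Then
\begin{equation}\label{eq:ratio}
\frac{E(n,p)^2}{D(n,p)}=\frac{h_N^2}{1+q+\cdots+q^N}.
\end{equation}
With $h_{-1}=0$ and $h_0=1$, the two forms of Theorem \ref{thm:sym} read
\begin{align}
\sum_{N\ge0}h_Nw^N&=\frac1{1-qw^2}\left(1+w\sqrt{\frac{3+q-(1+3q)w}{(1-w)^3}}\;\right),\label{eq:hgen}\\
h_N&=q\,h_{N-2}+\sqrt{3+q}\;f_{N-1}\Big(\frac{2-2q}{3+q}\Big).\label{eq:hrec}
\end{align}

\subsection{Proof of Theorem \ref{thm:bounds} (1)}

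The key estimate is the following lemma, whose proof is postponed to Section \ref{sec:pflemu}.

\begin{lemma}\label{lem:u}
Let $0<q<1$ and $u_N:=h_N-2(1-q)\,\partial_qh_N$. Then $u_N>(N+1)\,r^N$ for all $N\ge1$.
\end{lemma}

We also have $0<h_N\le N+1$. Indeed, by \eqref{eq:hrec}, Lemma \ref{lem:f} (1) and induction,
\[
h_N\le q(N-1)+2+(N-1)(1-q)=N+1.
\]
Hence $u_N/h_N>r^N$. The inequality of arithmetic and geometric means gives $1+q+\cdots+q^N\ge(N+1)r^N$. Writing \eqref{eq:ratio} as $(1-q)h_N^2/(1-q^{N+1})$, we obtain for $0<q<1$
\[
(1-q)\,\partial_q\log\frac{E(n,p)^2}{D(n,p)}=-\frac{u_N}{h_N}+\frac{(N+1)\,q^N}{1+q+\cdots+q^N}<-r^N+r^N=0 .
\]
So the ratio is strictly increasing in $p$. For $p=2$ we have $E(n,2)=D(n,2)=n$. Letting $q\to0$ in \eqref{eq:hrec} gives $L_n=\sqrt3\,f_{n-2}(\frac23)$, and Lemma \ref{lem:f} (2) gives $L_n^2\le\frac8\pi(n-\frac12)$. \qed

\subsection{Proof of Theorem \ref{thm:bounds} (2)}

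Now $q\le\frac12$. The function
\[
K(w)=\sum_{j\ge0}K_jw^j:=\frac{w\sqrt{3+q-(1+3q)w}}{1-qw^2}
\]
is holomorphic for $|w|<\frac75$ and bounded on $|w|\le\frac43$, uniformly in $q$. Hence $K_j=O((3/4)^j)$ uniformly in $q$. Moreover,
\[
K(1)^2=\frac2{1-q},\qquad\frac{K'(1)}{K(1)}=\frac34+\frac q{1-q}.
\]
By \eqref{eq:hgen} we have $h_N=\sum_{j\le N}K_j\gamma_{N-j}+O(2^{-N/2})$. For $j\le N/2$, Stirling's formula gives
\[
\gamma_{N-j}=2\sqrt{\frac N\pi}\,\Big(1+\frac{3/4-j}{2N}+O\Big(\frac{1+j^2}{N^2}\Big)\Big),
\]
and the terms with $j>N/2$ are exponentially small. Therefore
\[
h_N=2\sqrt{\frac N\pi}\;K(1)\Big(1-\frac q{2N(1-q)}+O(N^{-2})\Big).
\]
Inserting this into \eqref{eq:ratio} and using $\frac q{1-q}=\frac1{p-2}$ proves the claim. \qed

\subsection{Proof of Lemma \ref{lem:u}}\label{sec:pflemu}

We show that the $u_N$ are the moments of a function with at most one sign change. Let
\[
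Q(t):=(3+q)t-1-3q=(3+q)(t-\kappa),\qquad\kappa=\frac{1+3q}{3+q}.
\]
We have $r<\kappa<1$, because $\kappa-r=(1-r)^3/(3+q)$. Let $R(t)$ be the branch of $\sqrt{Q(t)/(t-1)}$ on $\mathbb C\setminus[\kappa,1]$ that is positive on $\R\setminus[\kappa,1]$. Substituting $w=1/t$ in \eqref{eq:hgen} gives, for large $|t|$,
\[
\sum_{N\ge0}h_N\,t^{-N-1}=\frac t{t^2-q}\Big(1+\frac{R(t)}{t-1}\Big).
\]
The identity
\begin{equation}\label{eq:Q}
Q(t)=(3-t)(t^2-q)+(t-1)^3
\end{equation}
shows that $R(t)=1-t$ at $t=\pm r$. So the singularities at $\pm r$ are removable. If $C$ is a simple contour around $[\kappa,1]$ that leaves $\pm r$ outside, we get for all $N\ge0$
\[
h_N=\frac1{2\pi i}\oint_C\frac{t^{N+1}R(t)}{(t^2-q)(t-1)}\,\dd t .
\]
The same contour works for nearby values of $q$. Applying $1-2(1-q)\partial_q$ multiplies the integrand by
\[
1-\frac{2(1-q)}{t^2-q}+\frac{(1-q)(3-t)}{Q(t)}=\frac{(t^2-1)Q(t)-(1-q)(t-1)^3}{(t^2-q)Q(t)}=\frac{2(t-1)\Theta(t)}{(t^2-q)Q(t)},
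\]
where we used \eqref{eq:Q} and put $\Theta(t):=(1+q)(t^2-1)+2(1-q)t$. The singularities at $\kappa$ and $1$ are now integrable, and we may shrink $C$ to the interval:
\[
u_N=\int_\kappa^1t^Ng(t)\,\dd t,\qquad g(t):=\frac2\pi\,\frac{t\,\Theta(t)}{(t^2-q)^2\sqrt{Q(t)(1-t)}}.
\]

The polynomial $\Theta$ increases for $t>0$, and $\Theta(r)=-(1-q)(1-r)^2<0$. So it has a single positive zero $t_0$, we have $t_0>r$, and $g(t)$ has the sign of $t-t_0$. The function $\psi(t):=(t^N-r^N)/(t-r)$ is nondecreasing for $t>0$. Hence $(\psi(t)-\psi(t_0))(t-r)g(t)\ge0$ on $(\kappa,1)$, and integration gives
\[
u_N-r^Nu_0\ge\psi(t_0)\,(u_1-ru_0).
\]
From $h_0=1$ and $h_1=\sqrt{3+q}$ we compute $u_0=1$ and $u_1=2(1+q)/\sqrt{3+q}>1+q>2r$. Since $\psi(t_0)\ge Nr^{N-1}$, we conclude that $u_N-r^N>Nr^N$. \qed

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

In this section $N\ge2$ and $k=1$. Put
\[
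d_*:=\frac{(p-1)(p+N)}{N+2}\ge1,\qquad d:=\frac{Na+2b}{N+2}.
\]
The asserted bound is $e_N(d_*,d_*)$. It exceeds $1$ by Theorem \ref{thm:bounds}, so in the two exceptional cases of Theorem \ref{thm:inv} the inequality is strict. In all other cases $a,\alpha>0$ and $\E\#_\R(A)=e_N(a,b)$. The number $2\alpha-(a+b)=a+b+2c$ is a convex combination of $a+b$ and $a+b+Nc$. Hence
\begin{equation}\label{eq:2alpha}
0\le a+b\le2\alpha.
\end{equation}
Since $\frac{\tau-\kappa}2=\frac{b\tau-1}\alpha$, Lemma \ref{lem:beta} gives
\begin{equation}\label{eq:s1}
s_1(a,b)=\sqrt\alpha\,\Big(1+\frac{\tau-\kappa}2\Big)=\frac{(a+b)^2}{a\sqrt\alpha}.
\end{equation}
We need three lemmata, which are proved in Section \ref{sec:pflemmas}.

\begin{lemma}\label{lem:range}
The parameters of every invariant Gaussian tensor satisfy $d\le d_*$ and $a\le d_*+\frac{2(d_*-1)}{N-1}$. We have $d=d_*$ if and only if $V_A$ is almost surely the gradient of a spherical harmonic of degree $p$. In that case $a=b=d_*$.
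\end{lemma}

\begin{lemma}\label{lem:neg}
If $b<0$, then $s_m(a,b)\le\sqrt{a+b+1}$ for all $m\ge0$.
\end{lemma}

\begin{lemma}\label{lem:elem}
For $N\ge3$, $0\le m\le N-1$ and $0\le\rho\le1$ we have
\[
\Big(1+\frac{2\rho}{N-1}\Big)^m\Big(2+\frac2N-\rho\Big)<4-\rho+2\min(m,4)\,\rho.
\]
\end{lemma}

By Lemma \ref{lem:range} it suffices to show that $e_N(a,b)<e_N(d_*,d_*)$ whenever $d<d_*$. We assume $d<d_*$ in the next two subsections.

\subsection{The case $b\ge0$}

The segment $(a-2t,\,b+Nt)$ with $0\le t\le\frac{a-b}{N+2}$ joins $(a,b)$ to $(d,d)$. By Lemma \ref{lem:der}, $e_N$ is nondecreasing along this segment and strictly increasing along the diagonal. Hence $e_N(a,b)\le e_N(d,d)<e_N(d_*,d_*)$.

\subsection{The case $b<0$}

First let $N=2$, so that $a+b=2d$. By \eqref{eq:esum} and \eqref{eq:s1} we have $e_2(a,b)=1+4d^2/\sqrt{a\alpha}$. The numbers $a$ and $\alpha$ have sum $4d+1$, and both are at least $d$, by $b<0$ and \eqref{eq:2alpha}. So $a\alpha\ge d(3d+1)$ and
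\[
e_2(a,b)\le1+\frac{4d^{3/2}}{\sqrt{3d+1}}<1+\frac{4d_*^{3/2}}{\sqrt{3d_*+1}}=e_2(d_*,d_*).
\]

Now let $N\ge3$ and $\rho:=1-1/d_*$. Lemma \ref{lem:range} and the inequality $a+b\le a+\frac2Nb=(1+\frac2N)d$ give
\[
a\le d_*\Big(1+\frac{2\rho}{N-1}\Big),\qquad a+b+1\le d_*\Big(2+\frac2N-\rho\Big).
\]
On the other hand, $3d_*+1=d_*(4-\rho)$ and $\frac{2d_*-2}{3d_*+1}=\frac{2\rho}{4-\rho}$. By \eqref{eq:fgen} and Lemma \ref{lem:f},
\[
s_m(d_*,d_*)\ge\sqrt{d_*\big(4-\rho+2\min(m,4)\rho\big)}.
\]
Lemmata \ref{lem:neg} and \ref{lem:elem} now show that $a^{m/2}s_m(a,b)<d_*^{m/2}s_m(d_*,d_*)$ for $0\le m\le N-1$. Summing as in \eqref{eq:esum} completes the proof of Theorem \ref{thm:max}. \qed

\subsection{Proofs of the lemmata}\label{sec:pflemmas}

\subsubsection{Proof of Lemma \ref{lem:range}}

We first decompose $V=V_A$. Put $f(x):=\langle Ax^{p-1},x\rangle$ and $P(x):=Ax^{p-1}-\frac1p\,\mathrm{grad}f(x)$, with the Euclidean gradient. By Euler's identity $\langle P(x),x\rangle=0$, and on the sphere $V=\frac1p\nabla f+P$. The spherical divergence of $P$ equals its Euclidean divergence, which is a polynomial of degree $p-2$. It has mean zero, so it equals $\Delta g$ for a sum $g$ of spherical harmonics of degree at most $p-2$. With $W:=P-\nabla g$ we get
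\begin{equation}\label{eq:hodge}
V=\nabla Y_1+\cdots+\nabla Y_p+W.
\end{equation}
Here $Y_j$ is a spherical harmonic of degree $j$, $\dv W=0$, and the Cartesian components of $W$ are polynomials of degree at most $p-1$.

Let $\|\cdot\|^2$ denote the expected mean square over the sphere, and let $\mu_j:=j(j+N-1)$. We have $\Delta Y_j=-\mu_jY_j$ and, by Bochner's formula, $\nabla^*\nabla(\nabla Y_j)=(\mu_j-N+1)\nabla Y_j$. So the summands in \eqref{eq:hodge} are orthogonal for each of the quadratic forms $\|V\|^2$, $\|\nabla V\|^2$ and $\|\dv V\|^2$. They are then also orthogonal for
\[
Q_1(V):=\|\nabla V\|^2-\|V\|^2,\qquad Q_2(V):=(N+1)\|\nabla V\|^2-2\|\dv V\|^2+(N-1)\|V\|^2 .
\]
From \eqref{eq:cov} with $c=b+1$ we get $\|\nabla V\|^2=(Na+2b+1)\|V\|^2$ and $\|\dv V\|^2=(a+(N+1)b+N)\|V\|^2$. Thus
\begin{equation}\label{eq:Q12}
Q_1(V)=(N+2)\,d\,\|V\|^2,\qquad Q_2(V)=(N+2)(N-1)\,a\,\|V\|^2 .
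\end{equation}

For the gradients we have
\[
Q_1(\nabla Y_j)=(\mu_j-N)\|\nabla Y_j\|^2,\qquad Q_2(\nabla Y_j)=(N-1)(\mu_j-N)\|\nabla Y_j\|^2,
\]
and $\mu_j-N\le\mu_p-N=(N+2)d_*$. The Euclidean derivative of $W$ in a tangent direction $v$ is $\nabla_vW-\langle W,v\rangle x$. The degree bound therefore gives $\|\nabla W\|^2+\|W\|^2\le\mu_{p-1}\|W\|^2$, so that
\[
Q_1(W)\le(\mu_{p-1}-2)\|W\|^2,\qquad Q_2(W)\le\big((N+1)\mu_{p-1}-2\big)\|W\|^2.
\]
Here $\mu_{p-1}=(N+2)d_*-2(p-1)\le(N+2)d_*-2$. Since $d_*\ge1$, every summand $Z$ in \eqref{eq:hodge} satisfies
\[
Q_1(Z)\le(N+2)d_*\|Z\|^2,\qquad Q_2(Z)\le(N+2)\big((N+1)d_*-2\big)\|Z\|^2 .
\]
The first inequality is an equality for $Z=\nabla Y_p$ and is strict for every other nonzero summand. Summing and comparing with \eqref{eq:Q12} proves both bounds and the description of the case $d=d_*$. In that case $\nabla V$ is symmetric, so $a=b$. \qed

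\subsubsection{Proof of Lemma \ref{lem:neg}}

We have $\tau\ge-1$. Also $\kappa\ge-1$, because $\alpha(1+\kappa)=(2\alpha-a-b)+(1+\tau)\ge0$ by \eqref{eq:2alpha}. So the variable $T$ in Lemma \ref{lem:beta} satisfies $T\ge-1$, and $\sum_{j<m}T^j\ge0$. If $\kappa\ge\tau$, this gives $s_m\le\sqrt\alpha\le\sqrt{a+b+1}$.

If $\kappa<\tau$, then $-1\le T\le0$, so $\sum_{j<m}T^j\le1$ and $s_m\le s_1$. By \eqref{eq:s1} it suffices to show that $a(1+\tau)^3\le\alpha$, which gives $s_1^2\le a+b$. For $\tau\le-\frac13$ we have $a(1+\tau)^3\le\frac49(a+b)\le\alpha$ by \eqref{eq:2alpha}. For $-\frac13\le\tau<0$ we have
\[
a(1+\tau)^3\le a(1+3\tau+3\tau^2)\le a(1+2\tau)\le\alpha,
\]
as required. \qed

\subsubsection{Proof of Lemma \ref{lem:elem}}

The left side decreases in $N$, and $N\ge\max(3,m+1)$. For $m=0$ the claim is clear. For $m=1,2,3$ it follows from
\begin{align*}
(1+\rho)(\tfrac83-\rho)&=\tfrac83+\tfrac53\rho-\rho^2<4+\rho,\\
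(1+\rho)^2(\tfrac83-\rho)&=4+3\rho-(1-\rho)(\tfrac43-\tfrac23\rho^2)-\tfrac13\rho^3<4+3\rho,\\
(1+\tfrac23\rho)^3(\tfrac52-\rho)&\le\tfrac52+4\rho+\tfrac43\rho^2<4+5\rho .
\end{align*}
For $m\ge4$ the left side is at most $e^{2\rho}(\frac{12}5-\rho)$. This function is convex on $[0,1]$. It is smaller than $4+7\rho$ at both endpoints, since $\frac{12}5<4$ and $\frac75e^2<11$. \qed

\section{Computation of integrals}\label{sec:integrals}

In this section $a>0$ and $X_N\sim\Iso_N(a,b,0)$. Its diagonal entries have variance $a+b$. Each pair $(X_{ij},X_{ji})$ with $i<j$ has variances $a$ and covariance $b$. The diagonal entries and the pairs are independent. For $c>0$ let $\varphi_c$ be the centered normal density with variance $c$. If $x$ has density $\varphi_c$ and is independent of $X_N$, then $X_N-xI\sim\Iso_N(a,b,c)$.

We begin with a second moment. For $a=b$ it is a special case of a formula of K\"osters \cite{Koesters}.

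\begin{lemma}\label{lem:second}
For fixed $x\in\R$ we have, as formal power series,
\[
\sum_{m\ge0}\frac{\zeta^m}{m!}\,\E\det(X_m-xI)^2=\frac{\exp\big(x^2\zeta/(1+b\zeta)\big)}{(1-a\zeta)(1-b\zeta)\sqrt{1-b^2\zeta^2}}.
\]
\end{lemma}

\begin{proof}
Expand the squared determinant as a sum over pairs of permutations $(\sigma,\pi)$. To each pair attach the multigraph with edges $\{i,\sigma(i)\}$ and $\{i,\pi(i)\}$. The signed expectation of a term factors over the connected components. It vanishes unless every edge between distinct vertices has even multiplicity. This condition forces any cycle of length at least $3$ in one permutation to occur in the other, possibly reversed. On all remaining components both permutations are involutions. So the components on $j$ labelled vertices are the following.
\begin{center}
\begin{tabular}{l|l|l|l}
component & size & number & weight\\\hline
common fixed point & $j=1$ & $1$ & $x^2+a+b$\\
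common transposition & $j=2$ & $1$ & $a^2+2b^2$\\
common cycle & $j\ge3$ & $(j-1)!$ & $a^j$\\
a cycle and its reverse & $j\ge3$ & $(j-1)!$ & $b^j$\\
alternating cycle of transpositions & $j\ge4$ even & $(j-1)!$ & $b^j$\\
alternating path of transpositions & $j\ge2$ & $j!$ & $x^2(-b)^{j-1}$
\end{tabular}
\end{center}
In the last two rows each transposition contributes $-b$, and each end of a path contributes $-x$. The exponential generating function of the components is
\[
\frac{x^2\zeta}{1+b\zeta}-\log(1-a\zeta)-\log(1-b\zeta)-\frac12\log(1-b^2\zeta^2).
\]
The claim follows from the exponential formula.
\end{proof}

\begin{prop}\label{prop:eig}
Let $a>|b|$, $c>0$, $N\ge1$ and $f(x):=\det(X_N-xI)$. With $\Pi_m$ as in \eqref{eq:Pi},
\[
2\nu_N\,\E\sum_{\lambda\in\R:\,f(\lambda)=0}|f'(\lambda)|\,\varphi_c(\lambda)=\frac{a^{(N-1)/2}}{\sqrt\alpha}\,\Pi_{N-1}.
\]
\end{prop}

\begin{proof}
We use the change of variables of Edelman, Kostlan and Shub \cite[Section 3]{EKS}. If $H(X,\lambda)\ge0$ is measurable and invariant under orthogonal conjugation of $X$, then
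\[
\int_{\R^{N\times N}}\sum_{\lambda}H(X,\lambda)\,\dd X=\frac{\mathrm{vol}(S^{N-1})}2\int H\left(\begin{bmatrix}\lambda&v^T\\0&Y\end{bmatrix},\lambda\right)|\det(Y-\lambda I)|\,\dd\lambda\,\dd v\,\dd Y,
\]
where the sum is over the real eigenvalues of $X$. Take for $H$ the product of $|f'(\lambda)|\varphi_c(\lambda)$ and the density of $X_N$. On the right side $|f'(\lambda)|=|\det(Y-\lambda I)|$. Integrating out $v$ leaves the joint density of the first column and the lower right block of $X_N$. These are independent, and the density of the first column at $(\lambda,0,\ldots,0)$ is $\varphi_{a+b}(\lambda)(2\pi a)^{-m/2}$, where $m:=N-1$. Moreover,
\[
\varphi_{a+b}\,\varphi_c=(2\pi\alpha)^{-1/2}\varphi_{c'},\qquad c':=c(a+b)/\alpha .
\]
Using \eqref{eq:nu}, the left side of the claim therefore equals
\[
\frac{2\nu_N\nu_{N-1}}{a^{m/2}\sqrt{2\pi\alpha}}\,J_m=\frac{J_m}{a^{m/2}\sqrt\alpha\;m!},\qquad\text{where }J_m:=\int_\R\E\det(X_m-\lambda I)^2\,\varphi_{c'}(\lambda)\,\dd\lambda .
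\]
Now integrate Lemma \ref{lem:second} coefficientwise against $\varphi_{c'}$. This replaces $\exp(x^2t)$ by $(1-2c't)^{-1/2}$, so
\[
\sum_{m\ge0}\frac{J_m}{m!}\,\zeta^m=(1-a\zeta)^{-1}(1-b\zeta)^{-3/2}\big(1-(2c'-b)\zeta\big)^{-1/2}.
\]
Finally, $\alpha(2c'-b)/a=2c(1+\tau)-\tau\alpha=b+(2+\tau)k$, which means $2c'-b=a\kappa$. Hence $J_m/m!=a^m\Pi_m$.
\end{proof}

\begin{prop}\label{prop:skew}
Theorem \ref{thm:det} holds for $b=-a$ and $c>0$.
\end{prop}

\begin{proof}
Here $k=a+c$ and $\Psi=c\,\frac{1-w}{1+w}$, so that
\begin{equation}\label{eq:Gskew}
(1-kz^2)\,G_{a,-a,k}(z)=1+z\sqrt c\,(1-az^2)^{-1/2}.
\end{equation}
Write $M=X_N-xI$. The matrix $X_N$ is skew-symmetric. Its principal minors of odd size vanish, and those of size $2j$ are squared Pfaffians with mean $(2j-1)!!\,a^j$. All terms in the expansion of $\det M$ in powers of $x$ thus have the same sign. With an independent standard Gaussian $g$ and $Z:=|x|+\sqrt a\,g$ we get
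\[
\E|\det M|=\sum_j\binom N{2j}(2j-1)!!\,a^j\,\E|x|^{N-2j}=\E Z^N .
\]
Write $Z^N=|x|Z^{N-1}+\sqrt a\,gZ^{N-1}$ and integrate by parts in $|x|$ and in $g$. The first integration has a boundary term at $x=0$, and for $N\ge1$ we obtain
\[
\E Z^N=(c+a)(N-1)\,\E Z^{N-2}+\sqrt{2c/\pi}\;a^{(N-1)/2}\,\E g^{N-1},
\]
where the first summand is absent for $N=1$. Multiply by $\nu_N$. By \eqref{eq:nu} the first summand becomes $k\,\nu_{N-2}\E Z^{N-2}$. The second vanishes for even $N$. For $N=2j+1$ it becomes $\sqrt c\,a^j\,\frac{(2j-1)!!}{2^jj!}$, which is the coefficient of $z^N$ in \eqref{eq:Gskew}. Hence $\sum_N\nu_N\E Z^N\,z^N=G_{a,-a,k}(z)$.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

We have to show that $\nu_N\E|\det M|=[z^N]\,G_{a,b,k}$ for $M\sim\Iso_N(a,b,b+k)$ and $N\ge1$.

\subsection{The case $k>a>|b|$}

Fix $k>a>0$ and let $b$ vary in $(-a,a)$. Then $c=b+k>0$ and $M$ has a smooth density $\varrho$. Write $\partial_{ij}$ for the derivative in the entry $M_{ij}$. By \eqref{eq:cov}, the density satisfies the heat equation
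\[
\partial_b\varrho=\tfrac12\mathcal L\varrho,\qquad \mathcal L:=\sum_{i,j}(\partial_{ij}\partial_{ji}+\partial_{ii}\partial_{jj}).
\]
The functions $\chi_\varepsilon(s):=\sqrt{s^2+\varepsilon^2}$ converge uniformly to $|s|$. Integration by parts therefore gives
\begin{equation}\label{eq:heat}
\partial_b\E|\det M|=\lim_{\varepsilon\to0}\int\chi_\varepsilon(\det M)\,\partial_b\varrho\;\dd M=\frac12\lim_{\varepsilon\to0}\E\,\mathcal L\big(\chi_\varepsilon\circ\det\big)(M).
\end{equation}

The determinant satisfies $\partial_{ij}\partial_{ji}\det=-\partial_{ii}\partial_{jj}\det$, so $\mathcal L\det=0$. It also satisfies the Desnanot--Jacobi identity
\[
(\partial_{ij}\det)(\partial_{ji}\det)=(\partial_{ii}\det)(\partial_{jj}\det)-\det\cdot\,\partial_{ii}\partial_{jj}\det .
\]
By the chain rule,
\[
\mathcal L(\chi_\varepsilon\circ\det)=\chi_\varepsilon''(\det)\Big(2\Big(\sum_i\partial_{ii}\det\Big)^2-\det\cdot\sum_{i,j}\partial_{ii}\partial_{jj}\det\Big).
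\]
The function $s\chi_\varepsilon''(s)$ is bounded by $1$ in absolute value and tends to $0$ pointwise. By dominated convergence, the second term does not contribute to \eqref{eq:heat}. Write $M=X_N-xI$ and $f(x)=\det(X_N-xI)$ as in Section \ref{sec:integrals}. Then $\sum_i\partial_{ii}\det M=-f'(x)$, and we arrive at
\[
\partial_b\E|\det M|=\lim_{\varepsilon\to0}\E\int_\R\chi_\varepsilon''(f(x))\,f'(x)^2\,\varphi_c(x)\,\dd x .
\]

The function $\chi_\varepsilon''$ is positive, has integral $2$, and tends to $0$ uniformly outside every neighborhood of $0$. Almost surely the zeros of $f$ are simple, and then the inner integral tends to $2\sum_{f(\lambda)=0}|f'(\lambda)|\varphi_c(\lambda)$. Since $f$ has at most $N$ intervals of monotonicity, the inner integral is at most $2N\sup_x|f'(x)|\varphi_c(x)$, and this bound has finite expectation. Dominated convergence, Proposition \ref{prop:eig} and Lemma \ref{lem:der} give
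\[
\partial_b\big(\nu_N\E|\det M|\big)=\frac{a^{(N-1)/2}}{\sqrt\alpha}\,\Pi_{N-1}=\partial_b\,[z^N]\,G_{a,b,k}.
\]
Both $\nu_N\E|\det M|$ and $[z^N]\,G_{a,b,k}$ are continuous at $b=-a$, where they agree by Proposition \ref{prop:skew}. So they agree for all $b\in(-a,a)$.

\subsection{The general case}

The set $\Omega:=\{(a,b,c):a>|b|,\ a+b+Nc>0\}$ is open and convex, and on it $a>0$ and $\alpha>0$. So $[z^N]\,G_{a,b,c-b}$ is real analytic on $\Omega$. The covariance \eqref{eq:cov} is positive definite on $\Omega$. Hence the integral of $|\det M|$ against the Gaussian density converges locally uniformly in a complex neighborhood of $\Omega$, and it is real analytic as well. We have shown that the formula holds on the nonempty open subset of $\Omega$ where $c-b>a$. It therefore holds on all of $\Omega$. By continuity it extends to every point of the closure with $a>0$ and $a+b+c>0$. \qed

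\end{document}
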